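\documentclass[notitlepage,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Bordered determinants and minor processes of classical Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Defosseux's theorem on the determinantal structure of the eigenvalues of the main minors of invariant random matrices of types $A$, $B$, $C$ and $D$. Each correlation function is written as one bordered determinant, and this formula is checked by an induction whose two steps are expansions along a row.
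\end{abstract}

\section{Introduction}
This note gives a direct proof of the main theorem of Defosseux \cite[Theorem 2]{D1}: for a large class of invariant ensembles in the classical Lie algebras, the eigenvalues of the main minors form a determinantal point process with an explicit kernel. The case of the GUE is due to Johansson and Nordenstam \cite{JN} and to Okounkov and Reshetikhin \cite{OR} (see Forrester and Nordenstam \cite{FN} for the antisymmetric GUE). The general proof, given in \cite{D2}, first finds the joint law of all the eigenvalues on a Gelfand--Tsetlin cone, from Heckman's theorem and the branching rules. It then applies a criterion of Eynard--Mehta type \cite[Lemma 3.4]{BFPS}, which must be modified for the orthogonal groups, and finally computes the kernel which this criterion provides. Metcalfe \cite{Me} has simplified the argument in type $A$, starting from Baryshnikov's description \cite{Ba} of the joint law.

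We use neither the joint law nor a determinantal criterion, and interlacing plays no part. We attach a signed invariant measure to any $n$ functions $\psi_1,\dots,\psi_n$. Counting the eigenvalues in a set amounts to multiplying the $\psi_j$, one at a time, by its indicator. Passing to the next minor amounts to integrating the $\psi_j$. One determinant obeys the same two rules, and the theorem follows by induction for the four types together.

The preparatory steps borrow from earlier work. Proposition \ref{hc} is Harish-Chandra's formula \cite{HC}; we include its short classical proof. Its consequence (\ref{fourier}) is known \cite{KR,FKK}. Faraut \cite{Fa} and Zubov \cite{Zu} have used the formula to find the law of a single minor, and in type $A$ Proposition \ref{descent} is essentially a result of Kuijlaars \cite[Section 3]{Ku}. Block matrices and Schur complements are also basic to the proof of the Eynard--Mehta theorem by Borodin and Rains \cite{BR}. Our contribution is the induction in Proposition \ref{bordered}, which we have not seen elsewhere.

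\section{Fourier transforms of orbit measures}
We fix $n\ge1$ and a type $\nu$, with the following data.
\[
\begin{array}{c|c|c|c|c|c}
\nu & G & I & m_j & h & \Delta_\nu(x)\\ \hline
a & U(n) & \R & j-1 & \exp & \prod_{i<j}(x_i-x_j)\\
b & O(2n+1) & \R_+ & 2j-1 & \sinh & \prod_i x_i\prod_{i<j}(x_i^2-x_j^2)\\
c & Sp(n) & \R_+ & 2j-1 & \sinh & \prod_i x_i\prod_{i<j}(x_i^2-x_j^2)\\
d & O(2n) & \R_+ & 2j-2 & \cosh & \prod_{i<j}(x_i^2-x_j^2)
\end{array}
\]
Here $Sp(n)=\{g\in U(2n):g^tJg=J\}$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\HH=\ii\,\mathrm{Lie}(G)$, with the inner product $\langle A,X\rangle=\tr AX$ if $\nu=a$ and $\frac12\tr AX$ otherwise. The eigenvalues of $X\in\HH$ are $x_1,\dots,x_n$ if $\nu=a$. Otherwise they are $\pm x_1,\dots,\pm x_n$ with $x_j\ge0$, together with $0$ if $\nu=b$. We call $x\in I^n$, taken up to order, the \emph{radial part} of $X$. It determines the $G$-orbit of $X$. We put
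\[
P_j(y)=\frac{y^{m_j}}{m_j!},\qquad \Delta(x)=\det\big(P_i(x_j)\big),\qquad V(\theta)=\det\big(\theta_i^{m_j}\big),
\]
with $1\le i,j\le n$. Both $\Delta$ and $V$ are nonzero constant multiples of $\Delta_\nu$.

\begin{proposition}[Harish-Chandra]\label{hc}
Let $A,X\in\HH$ have radial parts $\lambda,x$, and let $dg$ be the Haar probability measure on $G$. For all $t\in\mathbb{C}$,
\begin{equation}\label{HC}
V(t\lambda)\,\Delta(x)\int_G e^{t\langle A,gXg^{-1}\rangle}\,dg=\det\big(h(t\lambda_ix_j)\big).
\end{equation}
\end{proposition}

\begin{proof}
We recall the heat equation argument \cite{IZ,Mc}. By Weyl's integration formula, the radial part of Lebesgue measure on $\HH$ has density proportional to $\Delta^2$, and the Laplacian $L$ of $\HH$ acts on invariant functions as $\Delta^{-2}\operatorname{div}\Delta^2\nabla$ (see \cite[Chapters I and II]{He}).

Let $\mathcal A$ be the space of antisymmetric polynomials on $\R^n$ which are moreover odd in each variable if $\nu=b,c$, and even in each variable if $\nu=d$. Every $p\in\mathcal A$ is divisible by $\Delta$, and $F_p(X)=(p/\Delta)(x)$ is a polynomial in the traces $\tr X^k$. Since $\nabla^2\Delta\in\mathcal A$ has lower degree than $\Delta$, it vanishes, and so $LF_p=F_{\nabla^2p}$. For standard Gaussian vectors $Z\in\HH$ and $z\in\R^n$ it follows that
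\[
\Delta(\lambda)\,\mathbb{E}F_p(A+Z)=\Delta(\lambda)(e^{L/2}F_p)(A)=(e^{\nabla^2/2}p)(\lambda)=\mathbb{E}\,p(\lambda+z).
\]
Let $\Phi(x)$ be the integral in (\ref{HC}) for $t=1$, extended evenly in each variable if $\nu\ne a$. Write the two expectations as integrals, using Weyl's formula on the left and the symmetries of $p$ on the right. We find that, for a constant $C$ depending only on $\nu$ and $n$,
\[
u(x)=V(\lambda)\Delta(x)\Phi(x)-C\det\big(h(\lambda_ix_j)\big)
\]
is orthogonal to $\mathcal A$ in $L^2(\R^n,e^{-|x|^2/2}dx)$. As $u$ has the symmetries which define $\mathcal A$, it is orthogonal to all polynomials, so $u=0$. Replacing $A$ by $tA$ gives (\ref{HC}) up to the factor $C$, for $t>0$ and hence for all $t$. The terms of lowest order in $t$ show that $C=1$.
\end{proof}

Let $\Ss$ be the space of measurable $\psi:I\to\R$ such that $y^k\psi(y)$ is integrable for all $k\ge0$, and write $(f|\psi)=\int_If\psi$. For $\psi=(\psi_1,\dots,\psi_n)\in\Ss^n$, let $\mu_\psi$ be the $G$-invariant finite signed measure on $\HH$ obtained by integrating the orbit probability measures against
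\[
\frac1{n!}\,\Delta(x)\det\big(\psi_j(x_i)\big)\,dx,\qquad x\in I^n.
\]
We use Andr\'eief's identity $\frac1{n!}\int\det(f_i(x_j))\det(\psi_j(x_i))\,dx=\det\big((f_i|\psi_j)\big)$. It shows that $\mu_\psi$ has total mass $\det\Gamma$, where $\Gamma_{ij}=(P_i|\psi_j)$. Together with (\ref{HC}), it also gives the Fourier transform $\hat\mu_\psi(A)=\int e^{\ii\langle A,X\rangle}\mu_\psi(dX)$:
\begin{equation}\label{fourier}
V(\theta)\,\hat\mu_\psi(A)=\det\big((h(\theta_i\,\cdot)|\psi_j)\big),\qquad\theta=\ii\lambda,
\end{equation}
where $\lambda$ is the radial part of $A$.

\section{Main minors of invariant ensembles}

\subsection{Chains of minors}
A main minor is a top left square submatrix. For $X\in\HH$ we number these by \emph{levels} $r=1,\dots,N$, and we define integers $\varphi(r)$, as follows.
\[
\begin{array}{c|cccc}
\nu & a & b & c & d\\ \hline
N & n & 2n & n & 2n-1\\
\text{order of the minor }X^{(r)} & r & r+1 & 2r & r+1\\
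\varphi(r) & N-r & N-r & 2(N-r) & N-r
\end{array}
\]
Thus $X^{(N)}=X$. If $N\ge2$, the map $\pi:X\mapsto X^{(N-1)}$ sends $\HH$ to the space $\tilde\HH$ which comes next in the chains
\[
a_n\to a_{n-1},\qquad b_n\to d_n\to b_{n-1},\qquad c_n\to c_{n-1},
\]
where the index is the number of radial coordinates. A tilde marks the objects attached to $\tilde\HH$. In particular $\tilde N=N-1$, and $(\pi X)^{(r)}=X^{(r)}$ for $r<N$.

\subsection{Passage to the next minor}
For $f\in\Ss$ let $Tf(y)=\int_y^\infty f$. Then $T^0f=f$ and
\[
T^qf(y)=\int_y^\infty\frac{(x-y)^{q-1}}{(q-1)!}f(x)\,dx,\qquad q\ge1.
\]
If $I=\R_+$ or $(1|f)=0$, then $Tf\in\Ss$; when $I=\R$ this is because $Tf(y)=-\int_{-\infty}^yf$. For $g\in C^1$ with $g'$ of polynomial growth, integration by parts gives
\begin{equation}\label{parts}
(g|f)=(g'|Tf)\qquad\text{if }(1|f)=0,\text{ or if }I=\R_+\text{ and }g(0)=0.
\end{equation}

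Let $N\ge2$. To $\psi\in\Ss^n$ we associate a number $\kappa$ and a family $\tilde\psi$.
\begin{itemize}
\item If $\nu=b$, we put $\kappa=1$ and $\tilde\psi=(T\psi_1,\dots,T\psi_n)$.
\item If $\nu=a,d$, we first multiply $\psi$ by a matrix of $SL_n(\R)$ so that $(1|\psi_j)=0$ for $j\ge2$. This does not change $\mu_\psi$. We then put $\kappa=(1|\psi_1)$ and $\tilde\psi=(T\psi_2,\dots,T\psi_n)$.
\item If $\nu=c$, we apply the rule for $b$ and then the rule for $d$.
\end{itemize}

\begin{proposition}\label{descent}
The image of $\mu_\psi$ under $\pi$ is $\kappa\,\tilde\mu_{\tilde\psi}$.
\end{proposition}

\begin{proof}
The Fourier transform of the image at $\tilde A\in\tilde\HH$ is $\hat\mu_\psi(A)$, where $A$ is $\tilde A$ bordered by zeros. By continuity we may suppose that the radial coordinates of $\tilde A$ are distinct and nonzero.

If $\nu=b$, then $A$ and $\tilde A$ have the same radial part. By (\ref{parts}),
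\[
(h(\theta_i\,\cdot)|\psi_j)=\theta_i\,(h'(\theta_i\,\cdot)|T\psi_j).
\]
Since $h'=\tilde h$ and $V(\theta)=\theta_1\cdots\theta_n\tilde V(\theta)$, the result follows from (\ref{fourier}).

If $\nu=a,d$, the radial part of $A$ is that of $\tilde A$ with an extra zero, which we place first. The first row of the matrix in (\ref{fourier}) is then $(\kappa,0,\dots,0)$, and the last display holds for $i,j\ge2$. We conclude in the same way, because $h'=\tilde h$ and $V(0,\theta_2,\dots,\theta_n)=\theta_2\cdots\theta_n\tilde V(\theta_2,\dots,\theta_n)$.

Finally, by (\ref{fourier}) and continuity, $\hat\mu_\psi$ is the same function of the radial part in types $b$ and $c$. Bordering adds one zero to the radial part, from $c_{n-1}$ to $c_n$ just as from $b_{n-1}$ to $b_n$. So the case $\nu=c$ follows from the two steps $b_n\to d_n\to b_{n-1}$.
\end{proof}

\section{Determinantal structure of the minor process}
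Let $E=\{1,\dots,N\}\times I$, equipped with Lebesgue measure on each level. To $X\in\HH$ we associate the configuration
\[
\xi=\sum_{r=1}^N\sum_j\delta_{(r,\,x_j^{(r)})},
\]
where $x^{(r)}$ is the radial part of $X^{(r)}$. This is the process $\xi_\nu$ of \cite{D1}. We put
\[
W((r,y),(s,z))=\frac{(z-y)^{\varphi(r)-\varphi(s)-1}}{(\varphi(r)-\varphi(s)-1)!}\qquad\text{if }s>r\text{ and }z>y,
\]
and $W=0$ otherwise.

\begin{theorem}[Defosseux]\label{main}
For $\nu=a,b,c,d$, let $M$ be a random element of $\HH$ whose law is invariant under $U(n)$, $SO(2n+1)$, $Sp(n)$, $SO(2n)$ respectively. Assume that its radial part has a density proportional to $\Delta_\nu(x)\det(\psi_j(x_i))$, with $\psi\in\Ss^n$.

$(i)$ The configuration $\xi$ of $M$ is a determinantal point process on $E$.

$(ii)$ A correlation kernel is
\begin{equation}\label{kernel}
R((r,y),(s,z))=-W((r,y),(s,z))+\sum_{l=1}^nT^{\varphi(r)}\psi_l(y)\;Q_l^{(\varphi(s))}(z),
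\end{equation}
where $Q_l^{(q)}$ is the $q$-th derivative of the polynomial
\begin{equation}\label{Q}
Q_l(z)=\frac{\int\Delta_\nu(x_1,\dots,x_{l-1},z,x_{l+1},\dots,x_n)\prod_{j\ne l}\psi_j(x_j)\,dx_j}{\int\Delta_\nu(x)\prod_j\psi_j(x_j)\,dx_j}.
\end{equation}

$(iii)$ If $\Delta_\nu(x)=\det(\chi_i(x_j))$, where the $\chi_i\psi_j$ are integrable and $(\chi_i|\psi_j)=\delta_{ij}$, then $Q_l=\chi_l$.
\end{theorem}

In \cite{D1}, $T^q\psi_l$ is written $[\psi_l]^{-q}$, and the power $(z-y\wedge z)^0$ stands for $1_{z>y}$. The Gaussian, Laguerre and Jacobi examples given there are special cases of the theorem. A deterministic radial part is treated in Remark \ref{fixed}.

\medskip
The proof rests on one determinant. For $\psi\in\Ss^n$ and points $p_u=(r_u,y_u)$ of $E$, $1\le u\le k$, let
\begin{equation}\label{D}
D_\psi(p_1,\dots,p_k)=\det\begin{pmatrix}
(P_i|\psi_j) & P_i^{(\varphi(r_v))}(y_v)\\[3pt]
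-T^{\varphi(r_u)}\psi_j(y_u) & -W(p_u,p_v)
\end{pmatrix}.
\end{equation}
The rows are indexed by $i\le n$ and $u\le k$, and the columns by $j\le n$ and $v\le k$. This function is symmetric and locally integrable on $E^k$. It does not change when $\psi$ is multiplied by a matrix of $SL_n(\R)$.

\begin{proposition}\label{bordered}
Let $\psi\in\Ss^n$ and $k\ge0$. Let $B_1,\dots,B_k$ be disjoint bounded Borel subsets of $E$, each contained in one level. Then
\[
\int_\HH\xi(B_1)\cdots\xi(B_k)\,d\mu_\psi=\int_{B_1\times\dots\times B_k}D_\psi(p_1,\dots,p_k)\,dp_1\cdots dp_k.
\]
\end{proposition}

\begin{proof}
We use induction on $N+k$, for all types and all $\psi$ at once. For $k=0$ both sides equal $\det\Gamma$. Let $k\ge1$.

\medskip
\noindent\textbf{Removing a point.} Suppose that one of the sets lies in level $N$, say $B_k=\{N\}\times B$. Let $\psi^j$ be the family obtained from $\psi$ by replacing $\psi_j$ with $1_B\psi_j$. Since $\xi(B_k)=\sum_i1_B(x_i)$, expanding $\det(\psi_j(x_i))$ over permutations shows that
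\[
\xi(B_k)\,\mu_\psi=\sum_{j=1}^n\mu_{\psi^j}.
\]
By the induction hypothesis, it is enough to prove that, for $p_u\in B_u$, $u<k$,
\begin{equation}\label{point}
\int_BD_\psi(p_1,\dots,p_{k-1},(N,y))\,dy=\sum_{j=1}^nD_{\psi^j}(p_1,\dots,p_{k-1}).
\end{equation}
For $p_k=(N,y)$, the last row in (\ref{D}) is $-(\psi_1(y),\dots,\psi_n(y),0,\dots,0)$. Expanding along it gives $\sum_j\psi_j(y)D_j(y)$, where $D_j(y)$ is the determinant $D_\psi(p_1,\dots,p_{k-1})$ with its $j$-th column replaced by
\[
C(y)=\begin{pmatrix}P_i(y)\\ -W(p_u,(N,y))\end{pmatrix}.
\]
Now
\[
\int_B\psi_j(y)\,C(y)\,dy=\begin{pmatrix}(P_i|1_B\psi_j)\\ -T^{\varphi(r_u)}(1_B\psi_j)(y_u)\end{pmatrix}.
\]
Indeed, for $r_u<N$ the entry of index $u$ is the integral formula for $T^{\varphi(r_u)}$. For $r_u=N$ it is zero on both sides, because $y_u\notin B$. The right-hand side is the $j$-th column of $D_{\psi^j}(p_1,\dots,p_{k-1})$, and this proves (\ref{point}).

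\medskip
\noindent\textbf{Removing a level.} Suppose that none of the sets lies in level $N$. Then $N\ge2$, and $\xi(B_1)\cdots\xi(B_k)$ is a function of $\pi X$. By Proposition \ref{descent} and the induction hypothesis, it is enough to prove that
\begin{equation}\label{level}
D_\psi(p_1,\dots,p_k)=\kappa\,\tilde D_{\tilde\psi}(p_1,\dots,p_k)\qquad\text{when all }r_u<N.
\end{equation}
For $\nu\ne c$ and $r<N$ we have $\varphi(r)=\tilde\varphi(r)+1$. So the block $W$ is unchanged, and
\[
T^{\varphi(r)}\psi_j=T^{\tilde\varphi(r)}(T\psi_j),\qquad P_i^{(\varphi(r))}=(P_i')^{(\tilde\varphi(r))}.
\]
If $\nu=b$, then $P_i'=\tilde P_i$, and $(P_i|\psi_j)=(P_i'|T\psi_j)$ by (\ref{parts}). The two matrices are therefore equal. If $\nu=a,d$, we have arranged that $(1|\psi_j)=0$ for $j\ge2$. Since $P_1=1$, the first row in (\ref{D}) is $(\kappa,0,\dots,0)$. Deleting the first row and column leaves the matrix of $\tilde D_{\tilde\psi}$, by (\ref{parts}) and $P_i'=\tilde P_{i-1}$. Finally, the determinant of type $c$ at the points $(r_u,y_u)$ is the determinant of type $b$ at the points $(2r_u,y_u)$. So the two previous cases, applied in turn, give (\ref{level}) for $\nu=c$.
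\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that the law of $M$ is $G$-invariant. This is automatic unless $\nu=d$. In that case we conjugate $M$ by $\mathrm{diag}(1,\dots,1,-1)$, independently and with probability $1/2$, which does not change $\xi$. Thus $\det\Gamma\ne0$, and the law of $M$ is $\mu_\psi/\det\Gamma$.

By Proposition \ref{descent}, the radial part of every minor has a density. Hence $\xi$ has almost surely no multiple point, and its $k$-th factorial moment measure is carried by the $k$-tuples of distinct points. Every such tuple has a neighbourhood $B_1\times\dots\times B_k$ as in Proposition \ref{bordered}. Applying that proposition to all the boxes inside these neighbourhoods, we see that the $k$-th correlation function is $D_\psi/\det\Gamma$. The Schur complement of $\Gamma$ in (\ref{D}) gives
\[
\frac{D_\psi(p_1,\dots,p_k)}{\det\Gamma}=\det\big(R(p_u,p_v)\big)_{1\le u,v\le k},
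\]
where $R$ is given by (\ref{kernel}) with $Q_l=\sum_i(\Gamma^{-1})_{li}P_i$. This proves $(i)$.

By Cramer's rule, $Q_l(z)\det\Gamma$ is the determinant of $\Gamma$ with its $l$-th column replaced by $(P_i(z))_i$. By linearity in the columns, this determinant and $\det\Gamma$ are the numerator and the denominator of (\ref{Q}), with $\Delta$ in place of its constant multiple $\Delta_\nu$. This proves $(ii)$. Under the hypothesis of $(iii)$, the same linearity shows that the numerator of (\ref{Q}) is $\chi_l(z)$ and that the denominator is $1$.
\end{proof}

\begin{remark}\label{fixed}
Let $M$ have a deterministic radial part $\omega$, with $\Delta(\omega)\ne0$. On level $N$, replace Lebesgue measure by $\sigma=\sum_j\delta_{\omega_j}$, and take $\psi_j=1_{\{\omega_j\}}$. Read $\psi_j(x)\,dx$ as $\psi_j(x)\,\sigma(dx)$ throughout, with $T$ integrating over $(y,\infty)$. Then $\mu_\psi$ is $\Delta(\omega)$ times the orbit measure. Formulas (\ref{fourier}) and (\ref{parts}) remain valid and $\tilde\psi$ is a family of ordinary functions in $\Ss$, so the same proofs apply. The diagonals in level $N$ are no longer null sets, but $D_\psi$ vanishes on them because it has two equal rows. Thus $\xi$ is determinantal with kernel (\ref{kernel}), where $Q_l$ is the linear combination of $P_1,\dots,P_n$ such that $Q_l(\omega_j)=\delta_{lj}$.
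\end{remark}

\end{document}
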